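\documentclass[12pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\mc}{\mathcal}
\newcommand{\ep}{\varepsilon}
\newcommand{\base}{\mathrm{base}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{Efficient Covariate Adjustments in\\ Regression Discontinuity Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Covariates are added to regression discontinuity (RD) analyses to gain precision. The current benchmark is the variance that Noack, Olma and Rothe obtain by subtracting the best single function of the covariates from the outcome. We show that it can be improved whenever the treatment effect varies with the covariates. Our estimator uses a separate adjustment on each side of the cutoff and centers it with a regression that pools both sides. It has the usual bias, and its variance involves only the residual variation of the outcome given the covariates. We show that this variance is the efficiency bound, and that it can be attained without smoothness or sparsity in the covariates. We then determine the exact asymptotic minimax risk over all estimators, for all orders of smoothness in the running variable. Covariates yield the full gain if their distribution is smoother than the mean outcome, and no first-order gain if it is rougher. At equal smoothness, a three-dimensional Gaussian experiment gives the answer.
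\end{abstract}

\section{Introduction}

In a sharp regression discontinuity (RD) design, treatment is assigned to the units whose running variable lies above a cutoff. The average effect at the cutoff is the jump in the mean outcome at that point (Hahn, Todd and van der Klaauw, 2001), and it is usually estimated by local linear regression. Few observations are close to the cutoff, so researchers often turn to predetermined covariates for additional precision.

Noack, Olma and Rothe (2021), henceforth NOR, study estimators that replace the outcome $Y_i$ with $Y_i-\eta(Z_i)$, for a function $\eta$ of the covariates $Z_i$. They find the function $\eta_0$ that minimizes the asymptotic variance $V(\eta)$, and they prove that it may be estimated at an arbitrarily slow rate. Their optimality result concerns this class of estimators only. It leaves open how much can be gained from covariates by any method.

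In this paper, we answer that question in three steps. The first starts from the decomposition
\[
V(\eta_0)=V_*+\frac{\bar\kappa}{2f}\,\V[\Delta_0(Z)].
\]
Here $V_*$ is due to the residual variance of the outcome given the covariates, $\Delta_0(z)$ is the conditional treatment effect at the cutoff, $\bar\kappa$ is a kernel constant, and $f$ is the density of the running variable. The second term is the cost of learning the covariate distribution at the cutoff with boundary weights. For predetermined covariates, however, the cutoff is an interior point. We propose an estimator that exploits this fact. Under conditions of the kind used by NOR, it keeps their leading bias and shrinks the second term. With a wide centering window, it removes that term. The ratio $V(\eta_0)/V_*$ can be arbitrarily large.

Second, we show that $V_*$ is the efficiency bound among estimators with the usual bias. One explicit estimator attains it for arbitrary measurable regression functions of covariates of any dimension. The covariate distribution must have slightly more than two derivatives in the running variable, and we show that this requirement is sharp on the H\"older scale.

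Third, we drop all restrictions on the estimator. Let the mean outcome and the covariate distribution have smoothness $p>0$ and $\alpha>0$ in the running variable. We characterize the asymptotic minimax risk, including its constant, for every pair $(p,\alpha)$ and a large class of loss functions. If $\alpha>p$, it is the risk of an RD problem in which residual variances replace the outcome variances. If $\alpha<p$, it is the risk without covariates. If $\alpha=p$, it moves continuously between these two values as the smoothness constant of the covariate distribution grows.

\subsection*{Related Literature}
Calonico, Cattaneo, Farrell and Titiunik (2019) analyze linear adjustments, and Kreiss and Rothe (2023) and Arai, Otsu and Seo (2025) allow for many covariates. Ma and Yu (2024) attain $V(\eta_0)$ by balancing over sieves. The reweighting method of Ma, Sasaki and Yu (2026) covers many estimands, and for the sharp RD mean effect it matches the linear adjustment. We take the two-stage, cross-fitted structure of our estimator from NOR, along with the argument that makes first-stage rates irrelevant.

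Centered, treatment-specific adjustments are familiar from experiments (Lin, 2013). Calonico et al.\ (2019) consider an RD version that centers at a window average, and advise against it because of the extra bias and noise. Our centering is designed to avoid both. Fr\"olich and Huber (2019) average a kernel estimate of the conditional effect over the covariates, which requires smoothness in the covariates. Averaging a fitted regression over a larger sample is a standard device in missing data and semi-supervised problems (Robins, Rotnitzky and Zhao, 1994; Zhang, Brown and Cai, 2019).

The closest precedent for our minimax analysis is the supplement to Armstrong and Koles\'ar (2018). They add a fixed vector of covariates to a Gaussian regression model, and point out that the gain depends on the smoothness assumed for the covariate means. Their approach builds on the theory of affine procedures of Donoho (1994). White noise approximations and rescaling arguments go back to Low (1992), Donoho and Low (1992) and Brown and Low (1996). Our result covers nonlinear estimators, unknown non-Gaussian distributions, and all functions of the covariates at once.

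\subsection*{Plan of the Paper}
Section~\ref{sec:setup} gives the setup and Section~\ref{sec:est} the estimator. Section~\ref{sec:main} states the main results, Section~\ref{sec:disc} discusses them, and Section~\ref{sec:concl} concludes. All proofs are in Appendix~\ref{sec:proofs}.

\section{Setup and Preliminaries}\label{sec:setup}

\subsection{Model and Parameter of Interest}
We observe $n$ independent copies of $(Y,X,Z)$, whose distribution $P$ may depend on $n$. The outcome $Y$ and the running variable $X$ are real, and the cutoff is zero. The covariates $Z$ take values in a standard Borel space $\mc Z$, such as $\IR^d$ or $\IR^{\mathbb N}$. Each $P$ comes with fixed versions of the density $f_X$ and of the conditional laws given $X=x$. With $m(x)=\E[Y|X=x]$, the target is
\[
\tau=m(0^+)-m(0^-).
\]
The symbol $\star\in\{+,-\}$ indexes the two sides $x\ge0$ and $x<0$.

We summarize the situation at the cutoff by $F=(f,F^+,F^-)$. Here $f>0$ is the limiting density of $X$, and $F^\star$ is the limiting law of $(Y,Z)$ on side $\star$. As the covariates are predetermined, $F^+$ and $F^-$ have the same $Z$-marginal $Q$. A subscript $\star$ denotes moments under $F^\star$, and we omit it for functions of $Z$ alone. Let
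\[
\mu_0^\star(z)=\E_\star[Y|Z=z],\quad \sigma_\star^2=\V_\star[Y-\mu_0^\star(Z)],\quad
\eta_0=\tfrac12(\mu_0^++\mu_0^-),\quad \Delta_0=\mu_0^+-\mu_0^-,
\]
and let $\Omega$ be the covariance matrix of $\mu_0(Z)=(\mu_0^+(Z),\mu_0^-(Z))^\top$. It may be singular.

For $a>0$, let $\bar a=\lceil a\rceil-1$. The H\"older seminorm of a function $g$ on an interval is
\[
[g]_a=\sup_{x\ne x'}\frac{\|g^{(\bar a)}(x)-g^{(\bar a)}(x')\|}{|x-x'|^{a-\bar a}},
\]
where $\|\cdot\|$ is the Euclidean norm. Thus $[g]_2$ bounds the second derivative.

\subsection{Standard RD Estimator}
The local linear estimator with kernel $K$ and bandwidth $h$ is $\sum_iw_iY_i$. Here $w_i=w_i^+-w_i^-$, and the $w_i^\star$ are the weights of the intercept on side $\star$. With $\nu_j=\int_0^1u^jK(u)du$, the equivalent kernels are
\[
k^+(u)=\frac{(\nu_2-\nu_1u)K(u)}{\nu_0\nu_2-\nu_1^2}\mathbf 1\{u\ge0\},\qquad k^-(u)=k^+(-u),\qquad k=k^+-k^-.
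\]
They satisfy $\int k^\star=1$ and $\int uk^\star=0$. Put $\bar\nu=\int u^2k^\star$ and $\bar\kappa=\int(k^\star)^2$. The estimator is asymptotically normal around
\[
\tau_h=\int k(u)m(hu)\,du,
\]
with variance $V_\base/(nh)$, where $V_\base=(\bar\kappa/f)(\V_+[Y]+\V_-[Y])$. If $m$ is fixed and twice continuously differentiable up to the cutoff on each side, then $\tau_h=\tau+h^2B_\base+o(h^2)$, with $B_\base=\bar\nu\,(m''(0^+)-m''(0^-))/2$.

\subsection{Common Adjustment Estimator}
NOR apply the same weights to $Y_i-\wh\eta(Z_i)$. If $\wh\eta$ concentrates around $\eta$, their Theorem~2 gives the leading bias $h^2B_\base$ and the variance constant
\[
V(\eta)=\frac{\bar\kappa}{f}\big(\V_+[Y-\eta(Z)]+\V_-[Y-\eta(Z)]\big).
\]
By their Theorem~3, the minimum is attained at $\eta_0$. Since $\mu_0^\pm-\eta_0=\pm\Delta_0/2$,
\begin{equation}\label{eq:gap}
V(\eta_0)=V_*+\frac{\bar\kappa}{2f}\V[\Delta_0(Z)],\qquad V_*=\frac{\bar\kappa}{f}(\sigma_+^2+\sigma_-^2).
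\end{equation}
For example, let $Y=\mathbf 1\{X\ge0\}Z+\sigma e$, where $X$, $Z$ and $e$ are independent and the last two have unit variance. Then $V_\base$, $V(\eta_0)$ and $V_*$ are proportional to $1+2\sigma^2$, $1/2+2\sigma^2$ and $2\sigma^2$.

\section{Centered Covariate Adjustments}\label{sec:est}

\subsection{Motivation}
Subtracting different functions $\mu^+$ and $\mu^-$ on the two sides changes the estimand. The centered outcome
\[
Y-\mu^\star(Z)+\E[\mu^\star(Z)|X]
\]
does not have this problem, as its conditional mean is $m(X)$ for any $\mu^\star$. The centering term must be estimated. It is smooth across the cutoff and does not involve the outcome, so units on both sides can be used for this purpose. We use a quadratic fit, so that the curvature of the centering term does not enter the bias.

\subsection{Proposed Estimator}
Let $b\ge h$ be a second bandwidth. The estimator is computed in three steps.
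\begin{enumerate}
\item Independently of the data, split the sample into a set $I_0$ of size $o(n)$, which may be empty, and a fixed number of equally large folds $I_1,\dots,I_S$. For each fold $s$, compute estimates $\wh\mu_s^+$ and $\wh\mu_s^-$ from the data outside $I_s$. Units in $I_0$ are not used again.
\item For each $s$ and $\star$, regress $\wh\mu_s^\star(Z_i)$ on $(1,X_i,X_i^2)$ by least squares, using all $i\in I_s$ with $|X_i|\le b$, on both sides of the cutoff. Call the fitted quadratic $\wh g_s^\star$.
\item For unit $i$ in fold $s$ and on side $\star$, let $\wt Y_i=Y_i-\wh\mu_s^\star(Z_i)+\wh g_s^\star(X_i)$. The estimator is
\[
\wh\tau=\sum_iw_i\wt Y_i.
\]
\end{enumerate}
To obtain a standard error, let $d_i^\star$ be the residual from the regression in Step~2 with $w_i^\star$ as the dependent variable, and set $d_i^\star=0$ if $|X_i|>b$. Let $\wh\Xi_\star$ be the sample covariance matrix of $\wh U_i=(Y_i,\wh\mu_s^+(Z_i),\wh\mu_s^-(Z_i))^\top$ among the units on side $\star$ with $|X_i|\le h$. With $\star(i)$ the side of unit $i$, put
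\[
\wh{\rm se}^2=\sum_ia_i^\top\wh\Xi_{\star(i)}a_i,\qquad a_i=(w_i,-d_i^+,d_i^-)^\top.
\]

\subsection{Estimating the Adjustment Functions}\label{sec:first}
The machine learning methods in NOR already estimate $\mu_0^+$ and $\mu_0^-$ before averaging them, and they can be used here as they are. To show that efficiency requires no assumptions on the shape of these functions, we also consider a classical partitioning estimator (see Gy\"orfi et al., 2002).

Fix nested partitions $\mc A_1,\mc A_2,\dots$ that generate the $\sigma$-field of $\mc Z$, where $\mc A_j$ has at most $j$ cells. Let $S=1$ and $|I_0|=\lfloor n/\log n\rfloor$. On each cell of $\mc A_{\lfloor\log n\rfloor}$, let $\wh\mu^\star$ be the average outcome of the units in $I_0$ that lie in this cell, are on side $\star$, and have $|X_i|\le h$. Empty averages are zero, and all averages are clipped to $[-\log n,\log n]$. We call this the \emph{partition first stage}.

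\section{Main Theoretical Results}\label{sec:main}

\subsection{Assumptions}
Our first theorem allows for a generic first stage. Conditional moments of an estimated function are taken over a new observation, with the function held fixed.

\begin{assumption}\label{a:design}
(i) $K$ is a bounded symmetric density that vanishes outside $[-1,1]$. (ii) $h\le b\to0$, $nh\to\infty$, and $b/h\to\lambda\in[1,\infty]$. (iii) $\sup_{0<|x|\le b}|f_X(x)-f|\to0$. (iv) For a constant $M$, $[m]_2\le M$ on $(-1,0)$ and on $(0,1)$.
\end{assumption}

\begin{assumption}\label{a:first}
There are nonrandom functions $\bar\mu^+$ and $\bar\mu^-$, which may depend on $n$, such that
$r_n^2:=\max_{s,\star}\sup_{|x|\le b}\E[(\wh\mu_s^\star(Z)-\bar\mu^\star(Z))^2|X=x]=o_P(1)$.
\end{assumption}

\begin{assumption}\label{a:mom}
Let $U=(Y,\bar\mu^+(Z),\bar\mu^-(Z))^\top$. Some moment of order greater than two of $\|U\|$ given $X=x$ is bounded over $n$ and $|x|\le b$. On each side, $\E[U|X=x]$ and $\V[U|X=x]$ converge to constants uniformly over $0<|x|\le b$. The two limiting covariance matrices $\Xi_\star$ have the same lower right $2\times2$ block.
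\end{assumption}

Assumption~\ref{a:first} is NOR's mean square condition, applied to each of the two functions. It requires neither a rate nor consistency for $\mu_0^\star$. Assumption~\ref{a:mom} also concerns each function separately, whereas the moment conditions in NOR's Theorem~2 concern only the adjusted outcome.

For the optimality results we need a model. Given $p,\alpha,M,C>0$, let $\mc P$ be the set of distributions with $[m]_p\le M$ on $(-1,0)$ and on $(0,1)$, and with
\begin{equation}\label{eq:smooth}
\big[\,x\mapsto\E[g(Z)|X=x]\,\big]_\alpha\le C\,\V[g(Z)|X=0]^{1/2}\quad\text{on }[-1,1]
\end{equation}
for all bounded measurable $g$. When $\alpha\neq p$, our results remain true, with the same proofs, if the right side is relaxed to $C\sup|g|$. For a fixed distribution, the closed graph theorem shows that the relaxed condition holds for some $C$ as soon as the left side is finite for each $g$.

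Fix $q>2$. We consider all $F$ with $\E_\star|Y|^q<\infty$ and $\sigma_\star^2>0$ on both sides. For a sequence $P_n\in\mc P$, we write $P_n\to F$ if $\E_{P_n}[|Y|^q|X=x]$ is bounded over $n$ and $|x|\le1$, and if, whenever nonzero $x_n$ tend to zero from side $\star$,
\[
f_{X,n}(x_n)\to f,\qquad \sup_{|g|\le1}\big|\E_{P_n}[Y^jg(Z)|X=x_n]-\E_\star[Y^jg(Z)]\big|\to0\quad(j=0,1,2).
\]
For a constant sequence, this is a continuity condition at the cutoff. None of these conditions imposes smoothness or sparsity on $z\mapsto\mu_0^\star(z)$.

\subsection{Asymptotic Properties}
Let $g_s^\star(x)=\E[\wh\mu_s^\star(Z)|X=x]$. Let $\rho_n$ be the largest, over $s$ and $\star$, of the uniform distances on $[-b,b]$ between $g_s^\star$ and the set of quadratics. Put $\bar\eta=(\bar\mu^++\bar\mu^-)/2$ and $\bar\Delta=\bar\mu^+-\bar\mu^-$. In the next theorem, variances and covariances are computed from the limits $\Xi_\star$.

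\begin{theorem}\label{th:normal}
Under Assumptions~\ref{a:design}--\ref{a:mom},
\[
\wh\tau=\tau_h+(nh)^{-1/2}\zeta_n+O_P(\rho_n)+o_P(h^2),\qquad \zeta_n\overset{d}{\to}N(0,V_\lambda),
\]
and $nh\,\wh{\rm se}^2\overset{p}{\to}V_\lambda$, where
\begin{align*}
V_\lambda&=V(\bar\eta)-\frac{\bar\kappa/2-\kappa_\lambda}{f}\,\Psi,\qquad
\kappa_\lambda=\frac1{2\lambda}\Big(1+\frac54\Big(1-\frac{3\bar\nu}{\lambda^2}\Big)^2\Big),\\
\Psi&=2\Cov_+[Y,\bar\Delta(Z)]-2\Cov_-[Y,\bar\Delta(Z)]-\V[\bar\Delta(Z)].
\end{align*}
Moreover, $\kappa_\infty=0$ and $\kappa_\lambda\le\bar\kappa/2$, with strict inequality for $\lambda>1$.
\end{theorem}

To compare this with NOR, let $P$ and $\bar\mu^\star$ be fixed, and suppose that each $\wh\mu_s^\star$ satisfies their Assumptions~1 and~2 on $[-b,b]$. Then $g_s^\star$ is the sum of a fixed $C^2$ function and a function whose second derivative is uniformly $o_P(1)$. Hence $\rho_n=o_P(b^2)$, and for every finite $\lambda$ we obtain the conclusion of their Theorem~2 with $V_\lambda$ in place of $V(\bar\eta)$. When $\Xi_\star=\V_\star[U]$, we also have
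\[
\Psi=\V[\Delta_0(Z)]-\V[\Delta_0(Z)-\bar\Delta(Z)].
\]
Our estimator thus improves on theirs whenever the first stage explains part of the effect heterogeneity. With a consistent first stage,
\[
V_\lambda=V_*+\frac{\kappa_\lambda}{f}\V[\Delta_0(Z)].
\]
For the triangular kernel, the coefficient $\bar\kappa/2=2.4$ in \eqref{eq:gap} falls to $1.56$ for $b=h$, to $0.61$ for $b=2h$, and to $0.29$ for $b=4h$.

\subsection{The Efficiency Bound}
The next result shows that $V_*$ can be reached without any hypothesis on the first stage, and that no estimator with the same bias does better.

\begin{theorem}\label{th:bound}
Let $p=2$ and $h=c_0n^{-1/5}$ with $c_0>0$, and let $K$ satisfy Assumption~\ref{a:design}(i).
\begin{itemize}
\item[(i)] Let $\alpha>2$. Compute $\wh\tau$ with the partition first stage and $b=h\log n$. Then, for every $F$ and along every sequence $P_n\to F$,
\[
\sqrt{nh}\,(\wh\tau-\tau_h)\overset{d}{\to}N(0,V_*)\qquad\text{and}\qquad nh\,\wh{\rm se}^2\overset{p}{\to}V_*.
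\]
\item[(ii)] Fix $F$, and let $\wt\tau$ be any estimator with $\sqrt{nh}\,(\wt\tau-\tau_h)\overset{d}{\to}N(0,V)$ along every sequence $P_n\to F$. Then $V\ge V_*$ if $\alpha>2$, and $V\ge V_\base$ if $\alpha\le2$.
\end{itemize}
\end{theorem}

The estimator in part~(i) does not depend on $\alpha$, $C$, $M$ or $F$. By \eqref{eq:gap}, the best common adjustment attains $V_*$ if and only if $\Delta_0(Z)$ is almost surely constant. Part~(ii) is compatible with NOR's result for twice differentiable covariate distributions, because their bias cancellation is pointwise in $P$. It says that for $\alpha\le2$, a variance reduction cannot be free of extra bias along all sequences.

\subsection{The Minimax Risk}
Theorem~\ref{th:bound} does not cover estimators that trade bias for variance in other ways, or that have non-normal limits. We now allow all estimators and all $p$ and $\alpha$. Let the loss $\ell$ be continuous, symmetric and nondecreasing in $|t|$, with $0\le\ell(t)\le\text{const}\cdot(1+t^2)$.

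The answer involves three Gaussian experiments. In each, one observes
\begin{equation}\label{eq:wn}
dG(u)=\theta(u)\,du+\Sigma_{\operatorname{sign}(u)}^{1/2}\,dW(u),\qquad u\in\IR,
\end{equation}
where $W$ is a standard Brownian motion. The first coordinate $\theta_0$ of $\theta$ satisfies $[\theta_0]_p\le M$ on each half-line, and the target is $L(\theta)=\theta_0(0^+)-\theta_0(0^-)$. We denote the minimax risks, over randomized rules, as follows.
\begin{itemize}
\item $R_\base$: here $\theta=\theta_0$ is scalar and $\Sigma_\star=\V_\star[Y]/f$.
\item $R_*$: here $\theta=\theta_0$ is scalar and $\Sigma_\star=\sigma_\star^2/f$.
\item $R_C$: here $\theta=(\theta_0,\gamma^\top)^\top$, where $\gamma:\IR\to\IR^2$ satisfies $[\gamma]_p\le C$ on the whole line. With $\beta_+$ and $\beta_-$ the columns of $\Omega^{1/2}$,
\begin{equation}\label{eq:Sigma}
\Sigma_\star=\frac1f\begin{pmatrix}\V_\star[Y]&\beta_\star^\top\\ \beta_\star&I_2\end{pmatrix}.
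\end{equation}
\end{itemize}
Since $\V_\star[Y]=\sigma_\star^2+\|\beta_\star\|^2$, all these matrices are positive definite. They depend on $F$ only through $\omega(F)=(f,\sigma_+^2,\sigma_-^2,\Omega)$.

\begin{theorem}\label{th:minimax}
Let $p,\alpha,M,C>0$, and define
\[
R(F)=\begin{cases}R_*&\text{if }\alpha>p,\\ R_C&\text{if }\alpha=p,\\ R_\base&\text{if }\alpha<p.\end{cases}
\]
\begin{itemize}
\item[(i)] For every $F$ and every estimator $\wt\tau$,
\[
\sup_{P_n\to F}\ \liminf_{n\to\infty}\ \E_{P_n}\ell\big(n^{p/(2p+1)}(\wt\tau-\tau)\big)\ge R(F).
\]
\item[(ii)] For every $\ep>0$ and every compact set $\mc K$ of possible values of $\omega$, there is a single randomized estimator $\wt\tau$ such that, for all $F$ with $\omega(F)\in\mc K$,
\[
\sup_{P_n\to F}\ \limsup_{n\to\infty}\ \E_{P_n}\ell\big(n^{p/(2p+1)}(\wt\tau-\tau)\big)\le R(F)+\ep.
\]
\end{itemize}
\end{theorem}

The local asymptotic minimax risk at $F$ is therefore exactly $R(F)$. The lower bound applies even to estimators that know $F$, while the estimator in part~(ii) learns $\mu_0^+$, $\mu_0^-$ and $\omega$ from the data.

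\section{Additional Theoretical Results and Discussions}\label{sec:disc}

\subsection{The Value of Covariates}
The three risks are related as follows.

\begin{proposition}\label{prop}
(i) The function $C\mapsto R_C$ is continuous and nondecreasing. It tends to $R_*$ as $C\to0$ and to $R_\base$ as $C\to\infty$.
(ii) Under squared loss,
\[
\min_\star\Big(\frac{\sigma_\star^2}{\V_\star[Y]}\Big)^{2p/(2p+1)}\le\frac{R_*}{R_\base}\le\max_\star\Big(\frac{\sigma_\star^2}{\V_\star[Y]}\Big)^{2p/(2p+1)}.
\]
\end{proposition}

For example, let $\alpha>p=2$, and suppose that the covariates explain the same share $r^2$ of the outcome variance on both sides. They then multiply the minimax mean squared error by exactly $(1-r^2)^{4/5}$, whether or not the treatment effect is heterogeneous.

\subsection{Inference}
In the setting of Theorem~\ref{th:bound}(i), $(\wh\tau-\tau_h)/\wh{\rm se}$ is asymptotically standard normal. Let $\bar B$ be the maximum of $|\tau_h-\tau|$ over functions with $[m]_2\le M$ on each side, and let $z(t)$ be the $0.95$ quantile of $|N(t,1)|$. The bias-aware interval $\wh\tau\pm z(\bar B/\wh{\rm se})\,\wh{\rm se}$ of Armstrong and Koles\'ar (2020) then has asymptotic coverage of at least $95\%$ along every sequence $P_n\to F$. It needs a curvature bound only for the original outcome.

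\subsection{Analogies with Randomized Experiments}
The efficiency bound for a population average treatment effect is the sum of a residual term and a heterogeneity term (Hahn, 1998), and NOR note that $V(\eta_0)$ has a similar structure. In an experiment, the heterogeneity term disappears if the covariate distribution is known. An RD design with $\alpha>p$ corresponds to that case. Units that are too far from the cutoff to help with the outcome regression still reveal the covariate distribution at the cutoff, and they greatly outnumber the units within the bandwidth.

\section{Conclusions}\label{sec:concl}
Centered, side-specific adjustments remove the heterogeneity term from the variance of covariate-adjusted RD estimators, and the resulting variance is the efficiency bound. More generally, the relative smoothness of the covariate distribution and the mean outcome determines what covariates can contribute.

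These are first-order results, and we have not studied finite samples. The partition first stage is a theoretical device, and the estimator in Theorem~\ref{th:minimax}(ii) rests on an existence argument. We have no closed form for the Gaussian minimax risks. Finally, our lower bounds refer to the model $\mc P$, and further restrictions on $\E[Y|X,Z]$ could permit further gains.

\appendix
\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:normal}}
Let $u_i=X_i/h$, and let $v_i^\star=w_i^\star-d_i^\star$ be the fitted values of the weights. For finite $\lambda$, let $v$ be the $L^2$ projection of $k^+$ onto the quadratics on $[-\lambda,\lambda]$, extended by zero. For $\lambda=\infty$, let $v=0$. The moments of order $0,1,2$ of both $k^+$ and $k^-$ are $1,0,\bar\nu$. So $v$ is also the projection of $k^-$ and of $\bar k=(k^++k^-)/2$. Expanding in Legendre polynomials gives $\int v^2=\kappa_\lambda$, and therefore
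\begin{equation}\label{eq:proj}
\int(\bar k-v)^2=\int k^\star(\bar k-v)=\bar\kappa/2-\kappa_\lambda.
\end{equation}
This is nonnegative. It is positive for $\lambda>1$, because $\bar k$ vanishes on $(1,\lambda)$ and so cannot be a quadratic.

By Chebyshev's inequality, the normalized design matrices of all regressions converge to their positive definite limits. Thus $nhfw_i^\star=k^\star(u_i)+o_P(1)$ uniformly in $i$, and $\max_i|v_i^\star|=O_P((nb)^{-1})$. For finite $\lambda$, also $nhfv_i^\star=v(u_i)+o_P(1)$ uniformly over $|u_i|\le\min(\lambda,b/h)$. There are $O_P(nh)$ nonzero $w_i^\star$ and $O_P(nb)$ nonzero $v_i^\star$. In particular, $nh\sum_i(v_i^\star)^2=o_P(1)$ if $\lambda=\infty$. In all cases,
\begin{equation}\label{eq:weights}
\max_i\|a_i\|=O_P((nh)^{-1}),\qquad\sum_i\|a_i\|=O_P(1),
\end{equation}
and, with $a(u)=(k(u),\,v(u)-k^+(u),\,k^-(u)-v(u))^\top$,
\begin{equation}\label{eq:varlim}
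nh\sum_ia_i^\top\Xi_{\star(i)}a_i\overset{p}{\to}\frac1f\int a(u)^\top\Xi_{\operatorname{sign}(u)}a(u)\,du.
\end{equation}
Now $a(u)^\top U=k(u)(Y-\bar\eta(Z))-(\bar k(u)-v(u))\bar\Delta(Z)$. Expand its variance, and use \eqref{eq:proj} and the fact that $\Cov[\bar\eta(Z),\bar\Delta(Z)]$ is the same on both sides. This shows that the limit in \eqref{eq:varlim} is $V_\lambda$.

Least squares projections are symmetric, so $\wh\tau=\sum_ia_i^\top\wh U_i$. For $i\in I_s$, write
\[
\wh U_i=\big(m(X_i),g_s^+(X_i),g_s^-(X_i)\big)^\top+\big(U_i-\E[U_i|X_i]\big)+e_i,
\]
which defines $e_i$. We treat the three terms in turn.

Within each fold, $d^\star$ is orthogonal to all quadratics. By \eqref{eq:weights}, the functions $g_s^\star$ thus contribute $O_P(\rho_n)$. On each side, $m(hu)$ is a linear function plus $h^2r(u)$, with $r$ nonrandom and $|r(u)|\le Mu^2/2$. Both $w^\star$ and $k^\star$ reproduce linear functions, and $\sum_iw_ir(u_i)=\int kr+o_P(1)$ by Chebyshev's inequality. Hence $\sum_iw_im(X_i)=\tau_h+o_P(h^2)$.

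For the second term, condition on the running variables. Assumption~\ref{a:mom} and \eqref{eq:weights} give Lyapunov's condition, and \eqref{eq:varlim} gives the variance. So $\sqrt{nh}\sum_ia_i^\top(U_i-\E[U_i|X_i])\overset{d}{\to}N(0,V_\lambda)$.

For the third term we argue as NOR do. Given the running variables and the data outside $I_s$, the sum $\sum_{i\in I_s}a_i^\top e_i$ has mean zero and variance at most $2r_n^2\sum_i\|a_i\|^2$. It is therefore $o_P((nh)^{-1/2})$. This proves the expansion.

Finally, the average of $\|\wh U_i-U_i\|^2$ over $|X_i|\le h$ is $o_P(1)$ by the conditional Markov inequality. The weak law of large numbers then gives $\wh\Xi_\star\overset{p}{\to}\Xi_\star$, and \eqref{eq:varlim} gives the claim about $\wh{\rm se}$. \qed

\subsection{Additional Notation and Two Lemmas}
From now on, $h_n=n^{-1/(2p+1)}$, so that $(nh_n)^{-1/2}=h_n^p$. We use the standard interpolation inequality
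\begin{equation}\label{eq:interp}
[g]_{a}\le\text{const}\cdot(\sup|g|+[g]_\alpha)\quad\text{on }[-1,1],\qquad 0<a\le\alpha.
\end{equation}

\begin{lemma}\label{l:first}
Let $p,\alpha>0$ and $P_n\to F$. Use the partition first stage with $h=c_0h_n$, and let $b=h\log n$ and $\wh U=(Y,\wh\mu^+(Z),\wh\mu^-(Z))^\top$. Fix $q'\in(2,q)$.
\begin{itemize}
\item[(a)] With probability tending to one, $\sup_{|x|\le b}\E[\|\wh U\|^{q'}|X=x]$ is below a constant.
\item[(b)] The first and second moments of $\wh U$ given $X=x$ converge in probability to those of $(Y,\mu_0(Z)^\top)^\top$ under $F^\star$, uniformly over $0<|x|\le b$ on side $\star$. Also, the covariance matrix of $(\wh\mu^+(Z),\wh\mu^-(Z))$ given $X=0$ converges in probability to $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a side $\star$. Let $\wh P$ be the empirical law of the $N$ units used to compute $\wh\mu^\star$, and let $\bar P$ be their common law. We write $\wh P\phi$ for the integral of $\phi$. The number $N$ is of order $nh/\log n$ in probability. Summing over the cells $B$, the Cauchy--Schwarz inequality gives
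\begin{equation}\label{eq:cells}
\sum_B|(\wh P-\bar P)(Y^j\mathbf 1_B)|=O_P\big((\log n/N)^{1/2}\big),\qquad j=0,1.
\end{equation}
By \eqref{eq:smooth} and \eqref{eq:interp}, the laws of $Z$ given $X=x$, for $|x|\le b$, are within $O(b^{\min(\alpha,1)})$ of each other in total variation. So $\sup_{|x|\le b}\sum_B|\wh P(B)-P_n(Z\in B|X=x)|=O_P(n^{-c})$ for some $c>0$. Clipping and Jensen's inequality now give, uniformly over $|x|\le b$,
\[
\E[|\wh\mu^\star(Z)|^{q'}|X=x]\le\wh P|\wh\mu^\star|^{q'}+O_P(n^{-c}\log^{q'}n)\le\wh P|Y|^{q'}+o_P(1).
\]
As $q'<q$, the last expression is $\bar P|Y|^{q'}+o_P(1)$. This proves (a).

Let $\wt\mu$ be the estimate before clipping, and let $\mu_n=\E_Q[\mu_0^\star|\mc A_{\lfloor\log n\rfloor}]$, set to zero on $Q$-null cells. By martingale convergence, $\mu_n\to\mu_0^\star$ in $L^1(Q)$. On each cell $B$,
\[
\wh P(B)(\wt\mu-\mu_n)=(\wh P-F^\star)(Y\mathbf 1_B)+\mu_n\,(Q(B)-\wh P(B)).
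\]
Since $P_n\to F$, the sums in \eqref{eq:cells} remain $o_P(1)$ when $F^\star$ replaces $\bar P$. Summing over the cells with $|\mu_n|\le t$ therefore yields, for each fixed $t$,
\[
\int\min(1,|\wt\mu-\mu_n|)\,dQ\le o_P(1)+Q(|\mu_n|>t)\le o_P(1)+\E_\star|Y|/t.
\]
It follows that $\int\min(1,|\wh\mu^\star-\mu_0^\star|)\,dQ=o_P(1)$.

Next, clip $\wh\mu^\pm$ and $\mu_0^\pm$ at a fixed level $t$. For the clipped functions, the moments in (b) converge by the definition of $P_n\to F$ and dominated convergence. By (a) and H\"older's inequality, the effect of this clipping vanishes uniformly as $t\to\infty$. The statement at $X=0$ follows because $\E[g(Z)|X=x]$ is continuous in $x$ for bounded $g$.
\end{proof}

By Lemma~\ref{l:first}, there are sets of training samples, with probability tending to one, on which the bound in (a) holds and the errors in (b) are below a nonrandom null sequence. When we \emph{condition on the training sample}, we fix an arbitrary sequence from these sets. The functions $\wh\mu^\star$ are then nonrandom, and limits obtained in this way also hold unconditionally.

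The lower bounds rest on the following construction. For the matrices \eqref{eq:Sigma} and functions $\theta^j=(\theta_0^j,\gamma^j)$, the Gram matrix $\Gamma_{jl}=\int\theta^{j\top}\Sigma_\star^{-1}\theta^l$ is
\begin{equation}\label{eq:gram}
\Gamma_{jl}=f\int\Big(\gamma^{j\top}\gamma^l+\frac{(\theta_0^j-\beta_\star^\top\gamma^j)(\theta_0^l-\beta_\star^\top\gamma^l)}{\sigma_\star^2}\Big)du,
\end{equation}
where $\star=\operatorname{sign}(u)$. Two special cases are
\begin{equation}\label{eq:two}
\Gamma_{jl}=f\!\int\frac{\theta_0^j\theta_0^l}{\sigma_\star^2}\ \text{ if all }\gamma^j=0,\qquad
\Gamma_{jl}=f\!\int\frac{\theta_0^j\theta_0^l}{\V_\star[Y]}\ \text{ if all }\gamma^j=\frac{\beta_\star\theta_0^j}{\V_\star[Y]}.
\end{equation}
These are the Gram matrices of the two scalar experiments. The second choice of $\gamma^j$ may jump at zero, but it is an $L^2$ limit of smooth, compactly supported functions.

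\begin{lemma}\label{l:sub}
Let $\theta^1,\dots,\theta^N$ have compact support, with $[\theta_0^j]_p\le M$ on each half-line. Suppose that all $\gamma^j$ vanish, or that $\alpha=p$ and all $[\gamma^j]_p\le C$, or that $\alpha<p$ and all $\gamma^j$ are smooth. For every $\ep>0$, there are sequences $P_n^0,\dots,P_n^N$ in $\mc P$ that converge to $F$ and have the following properties. For large $n$, their regression functions satisfy $m^j(x)=m^0(x)+h_n^p\theta_0^j(x/h_n)$. Under $P_n^0$,
\[
\big(\log d(P_n^j)^{\otimes n}/d(P_n^0)^{\otimes n}\big)_{j\ge1}\overset{d}{\to}N(-\operatorname{diag}(\wt\Gamma)/2,\wt\Gamma)
\]
for some $\wt\Gamma\preceq\Gamma+\ep I$, in the positive semidefinite order.
\end{lemma}

\begin{proof}
Let $\xi=(\Omega^{1/2})^\dagger(\mu_0(Z)-\E\mu_0(Z))$, where $\dagger$ is the Moore--Penrose inverse. Then $\V[\xi]\preceq I_2$ and $\E_\star[Y\xi]=\beta_\star$. By clipping, centering and slightly shrinking $\xi$, we obtain a bounded, mean zero function $\wt\xi(Z)$ that is arbitrarily close to $\xi$ in $L^2$, and whose covariance matrix has all eigenvalues strictly below one. Put $\wt\beta_\star=\E_\star[Y\wt\xi]$.

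Similarly, clip $Y$, subtract the conditional mean given $Z$, and rescale. This gives a bounded function $\wt e_\star(Y,Z)$ with $\E_\star[\wt e_\star|Z]=0$ and $\E_\star[Y\wt e_\star]=1$ that is arbitrarily close in $L^2$ to $(Y-\mu_0^\star(Z))/\sigma_\star^2$.

Let $X$ have a fixed density that equals $f$ near zero. Under $P_n^0$, let $(Y,Z)$ have law $F^\star$ given any $x$ on side $\star$. Under $P_n^j$, multiply this law by $1+h_n^ps^j(x/h_n,y,z)$, where
\[
s^j(u,y,z)=\gamma^j(u)^\top\wt\xi(z)+\big(\theta_0^j(u)-\wt\beta_\star^\top\gamma^j(u)\big)\wt e_\star(y,z).
\]
The $s^j$ are bounded and have conditional mean zero. For large $n$, the $P_n^j$ are thus distributions, they converge to $F$, and $m^j$ is as claimed. In particular, $[m^j]_p\le M$ on each side. For bounded $g$,
\[
\E_{P_n^j}[g(Z)|X=x]=\E_Qg+h_n^p\,\gamma^j(x/h_n)^\top\Cov_Q[\wt\xi,g].
\]
The seminorm of order $\alpha$ of this function is at most $c\,h_n^{p-\alpha}[\gamma^j]_\alpha\V_Q[g]^{1/2}$, with $c<1$ not depending on $g$. The density ratio is $1+O(h_n^p)$, so $\V_{P_n^j}[g(Z)|X=0]\ge(1-O(h_n^p))\V_Q[g]$. Hence \eqref{eq:smooth} holds for large $n$ in each of the three cases. For the remaining $n$, put $P_n^j=P_n^0$.

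Since $nh_n^{2p+1}=1$, a second-order expansion of the logarithm and the central limit theorem give the stated limit, with
\[
\wt\Gamma_{jl}=f\int\Big(\gamma^{j\top}\V[\wt\xi]\gamma^l+\E_\star[\wt e_\star^{\,2}](\theta_0^j-\wt\beta_\star^\top\gamma^j)(\theta_0^l-\wt\beta_\star^\top\gamma^l)\Big)du.
\]
Comparison with \eqref{eq:gram} shows that $\wt\Gamma\preceq\Gamma+\ep I$ if the approximations are close enough.
\end{proof}

\subsection{Proof of Theorem~\ref{th:bound}}
For part~(i), condition on the training sample and apply Theorem~\ref{th:normal} with $\bar\mu^\star=\wh\mu^\star$ and $\lambda=\infty$. Assumption~\ref{a:first} holds with $r_n=0$. Lemma~\ref{l:first} gives Assumption~\ref{a:mom}, with $V(\bar\eta)=V(\eta_0)$ and $\Psi=\V[\Delta_0(Z)]$. So $V_\infty=V_*$. By \eqref{eq:smooth}, \eqref{eq:interp} and Taylor's theorem, $\rho_n=O(b^{\min(\alpha,3)}\log n)=o(h^2)$. The claim follows because $h^2$ has the same order as $(nh)^{-1/2}$.

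For part~(ii), let $\theta=(\theta_0,\gamma)$ be smooth with compact support, with $\gamma=0$ if $\alpha>2$. After multiplying $\theta$ by a small constant, we can apply Lemma~\ref{l:sub} with $N=1$. Let $k_0(u)=c_0^{-1/2}k(u/c_0)$. The statistic $\sqrt{nh}\,(\wt\tau-\tau_h(P_n^0))$ tends to $N(0,V)$ under $P_n^0$, and to $N(\int k_0\theta_0,V)$ under $P_n^1$. By the Neyman--Pearson lemma, tests based on it cannot be more powerful than likelihood ratio tests. Hence $(\int k_0\theta_0)^2\le V\wt\Gamma$, and letting $\ep\to0$ gives
\[
V\ge\Big(\int k_0\theta_0\Big)^2\Big/\,\Gamma.
\]
The right side is scale invariant and continuous in $\theta\in L^2\setminus\{0\}$. If $\alpha>2$, let $\theta_0$ tend to $\sigma_\star^2k_0$. If $\alpha\le2$, let $(\theta_0,\gamma)$ tend to $(\V_\star[Y]k_0,\beta_\star k_0)$. By \eqref{eq:two}, the right side tends to $V_*$ and to $V_\base$, respectively. \qed

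\subsection{The Gaussian Experiment}
Lemma~\ref{l:sub} handles compactly supported drifts, whereas an upper bound must cover drifts that grow at infinity. This subsection shows that the two problems have the same value.

Let $\Theta$ be the parameter set of any of the experiments \eqref{eq:wn}. Let $\Sigma_\pm$ be arbitrary positive definite matrices, and let $R$ be the minimax risk. The \emph{seminorms} of $\theta$ are those that are bounded in the definition of $\Theta$. A function that obeys these bounds on $[-A,A]$ extends to an element of $\Theta$: continue it by its Taylor polynomials of degree $\bar p$ at $\pm A$.

Call a prior \emph{simple} if it is supported on finitely many compactly supported $\theta^j\in\Theta$. If it has weights $\pi_j$ and Gram matrix $\Gamma$, its Bayes risk is
\begin{equation}\label{eq:bayes}
\mc B(\Gamma)=\E\min_{t}\sum_j\pi_j\,\ell(t-L(\theta^j))\exp(\zeta_j-\Gamma_{jj}/2),\qquad\zeta\sim N(0,\Gamma).
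\end{equation}
This is continuous in $\Gamma$. It is also nonincreasing in the positive semidefinite order, since adding such a matrix to $\Gamma$ amounts to adding an independent observation.

For $A\ge1$ and $J\ge\bar p$, let the vector $\phi$ list the orthonormal polynomials of degree at most $J$ on $[-A,0)$ and on $[0,A]$, extended by zero. Let $\Pi_J$ be the projection onto their span, and let $T=\int\phi\,dG^\top$. We identify $T$ with the piecewise polynomial that has these coefficients, which is $\Pi_J\theta$ plus noise.

\begin{lemma}\label{l:gauss}
Let $\ell$ be bounded.
\begin{itemize}
\item[(a)] $R$ is the supremum of the Bayes risks of simple priors.
\item[(b)] For every $\ep>0$, there are $A$, $J$ and a randomized rule $\delta(T)$ with risk at most $R+\ep$ on $\Theta$, such that $t\mapsto\E\ell(\delta(t)-a)$ is Lipschitz uniformly in $a\in\IR$.
\item[(c)] $R$ is continuous in $(\Sigma_+,\Sigma_-)$.
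\end{itemize}
\end{lemma}

\begin{proof}
Assume $\ell\le1$. Let $R_0\le R$ be the supremum in (a). Fix $\ep>0$, and choose $c>1$ with $\sup_t|\ell(ct)-\ell(t)|\le\ep$.

\emph{Step 1: Gluing two drifts.} Fix a smooth $\chi:\IR\to[0,1]$ that equals one on $[-1/2,1/2]$ and vanishes outside $(-1,1)$. Put $\chi_A=\chi(\cdot/A)$. Suppose that
\begin{equation}\label{eq:close}
\max_{0\le i\le\bar p}\ \sup_{0<|u|\le A}A^{i-p}\|(\theta-\vartheta)^{(i)}(u)\|\le\iota.
\end{equation}
We claim that each seminorm of $\vartheta+\chi_A(\theta-\vartheta)$ exceeds the larger of those of $\theta$ and $\vartheta$ by at most $c_\chi\iota$, where $c_\chi$ depends only on $\chi$ and $p$.

By rescaling, we may take $A=1$. Put $D=\theta-\vartheta$. The derivative of order $\bar p$ of $\vartheta+\chi D$ is $\vartheta^{(\bar p)}+\chi D^{(\bar p)}$, plus terms that are bounded and Lipschitz with constants $O(\iota)$. For $|u'|\le1$, the increment of $\vartheta^{(\bar p)}+\chi D^{(\bar p)}$ between $u'$ and $u$ is
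\begin{multline*}
\chi(u)\{\theta^{(\bar p)}(u)-\theta^{(\bar p)}(u')\}+(1-\chi(u))\{\vartheta^{(\bar p)}(u)-\vartheta^{(\bar p)}(u')\}\\
+(\chi(u)-\chi(u'))D^{(\bar p)}(u').
\end{multline*}
If neither point lies in $[-1,1]$, then $\chi$ vanishes at both. The claim follows. We fix $\iota>0$ with $2c_\chi\iota\le(c-1)\min(M,C)$.

Given $\vartheta\in\Theta$ and $A$, continue $\vartheta$ by Taylor polynomials beyond $\pm A$. As $\bar p<p$, this continuation and the zero function satisfy \eqref{eq:close} at every large scale $A'\ge2A$. Multiplying by $\chi_{A'}$ thus gives a compactly supported $\vartheta^\circ$ that equals $\vartheta$ on $[-A,A]$ and exceeds the bounds of $\Theta$ by at most $c_\chi\iota$. If $\theta,\vartheta\in\Theta$ satisfy \eqref{eq:close}, a second use of the claim shows that
\begin{equation}\label{eq:glue}
\theta^\sharp:=\vartheta^\circ+\chi_A(\theta-\vartheta)\in c\,\Theta.
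\end{equation}
Moreover, $\theta^\sharp$ has compact support and $L(\theta^\sharp)=L(\theta)$.

\emph{Step 2: Detecting closeness.} There are $J_0\ge\bar p$ and $\iota'>0$ such that, for all $A$ and all $\theta,\vartheta\in\Theta$,
\begin{equation}\label{eq:detect}
\|\Pi_{J_0}(\theta-\vartheta)\|_{L^2}\le\iota'A^{p+1/2}\quad\text{implies \eqref{eq:close}.}
\end{equation}
By rescaling, it again suffices to take $A=1$. If the statement failed, there would be differences $D_j$ that violate \eqref{eq:close} and have $\|\Pi_jD_j\|_{L^2}\to0$. On each side, their Taylor remainders at zero are uniformly bounded. Their Taylor polynomials are then bounded too, because $\Pi_{\bar p}D_j$ is. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^{\bar p}$ on each side. All polynomial projections of the limit vanish, so the limit is zero. This is a contradiction.

\emph{Step 3: Choosing $A$ and $J$.} We use the standard device of splitting a Gaussian observation. Let $N'$ be an independent copy of the noise in $T$, and put
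\[
T'=T+(c^2-1)^{-1/2}N',\qquad T''=T-(c^2-1)^{1/2}N'.
\]
Given $\theta$, these are independent, and the noise covariance of $T''$ is $c^2$ times that of $T$. Let
\[
\mc C=\{\theta\in\Theta:\|\Pi_{J_0}(\theta-T')\|_{L^2}\le\iota'A^{p+1/2}/2\}.
\]
Under $\theta$, the law of $\|\Pi_{J_0}(\theta-T')\|_{L^2}$ does not depend on $\theta$, $A$ or $J\ge J_0$. We can therefore fix $A$ so that $\mc C$ contains the true $\theta$ with probability at least $1-\ep$. By \eqref{eq:detect}, any two elements of $\mc C$ satisfy \eqref{eq:close}.

The differences $D$ of elements of $\Theta$ that satisfy \eqref{eq:close} form a relatively compact subset of $L^2[-A,A]$. Hence $\Pi_JD\to D$ uniformly over this set. Fix $J\ge J_0$ so that white noise observations on $[-A,A]$, with covariance $c^2\Sigma_\star$ and drifts $D$ and $\Pi_JD$, are always within $\ep$ in total variation.

\emph{Step 4: Bounding Bayes risks.} Let $\pi$ be any finitely supported prior on $\Theta$. We show that its Bayes risk given $T$ is at most $R_0+3\ep$. Condition on $T'$, suppose that $\mc C$ has positive posterior mass, and pick $\vartheta\in\mc C$.

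Start from $T''-\Pi_J\vartheta$ and add independent noise in the orthogonal complement of the polynomials. This gives a white noise observation on $[-A,A]$ with drift $\Pi_J(\theta-\vartheta)$. For $\theta\in\mc C$, we may treat the drift as $\theta-\vartheta$ at a cost of $\ep$ in risk. Multiply this observation by $\chi_A$, add the drift $\vartheta^\circ$, and add independent white noise on $\IR$ with covariance $(1-\chi_A^2)c^2\Sigma_\star$. After division by $c$, the result has the law \eqref{eq:wn} with drift $\theta^\sharp/c$.

By \eqref{eq:glue}, the posterior restricted to $\mc C$ induces a simple prior on $\theta^\sharp/c$. Apply its Bayes rule and multiply the estimate by $c$. By the choice of $c$, the resulting average risk on $\mc C$ is at most $R_0+2\ep$. So the Bayes risk given $T'$ is at most $R_0+2\ep$ plus the posterior mass outside $\mc C$. That mass has expectation at most $\ep$, which gives the bound.

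\emph{Step 5: Conclusion.} We use the minimax theorem of decision theory (Le Cam, 1986, Chapter~2; Strasser, 1985). It states that in a dominated experiment with a compact metric action space, and a bounded loss that is continuous in the action, the minimax risk over randomized rules equals the supremum of the Bayes risks of finitely supported priors. We apply it to $T$, with actions in $[-\infty,\infty]$. Infinite actions have maximal loss and can be replaced by zero. There is thus a rule $\delta(T)$ with risk at most $R_0+4\ep$ on $\Theta$. As $\ep$ is arbitrary, $R=R_0$, which is (a).

Adding a small independent Gaussian perturbation to the input of $\delta$ changes its risk uniformly little, and it yields the Lipschitz property. This gives (b). Finally, the Bayes risk of a simple prior is continuous in $\Sigma_\pm$ by \eqref{eq:bayes}. So is the maximal risk of a fixed rule $\delta(T)$, because the law of the noise is continuous in total variation. Thus $R$ is lower semicontinuous by (a) and upper semicontinuous by (b).
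\end{proof}

\subsection{Proof of Theorem~\ref{th:minimax}}
Write $h=h_n$ and $u_i=X_i/h$. In Steps 1--4, the loss is bounded.

\emph{Step 1: The lower bound.} By Lemma~\ref{l:gauss}(a), the experiment that defines $R(F)$ has a simple prior with Bayes risk close to $R(F)$. If $\alpha=p$, apply Lemma~\ref{l:sub} to its support points. If $\alpha>p$, first append $\gamma^j=0$. If $\alpha<p$, first append smooth, compactly supported $L^2$ approximations of $\beta_\star\theta_0^j/\V_\star[Y]$. By \eqref{eq:two} and the continuity and monotonicity of $\mc B$, we can arrange in each case that $\mc B(\wt\Gamma)\ge R(F)-\ep$.

Put the same prior weights on $P_n^1,\dots,P_n^N$. We have $\tau(P_n^j)=\tau(P_n^0)+h^pL(\theta^j)$. The Bayes risk is therefore given by \eqref{eq:bayes}, with the sample likelihood ratios in place of the exponentials. These ratios converge in law, and they are uniformly integrable because they and their limits have mean one. So the Bayes risk tends to $\mc B(\wt\Gamma)$. For each $n$, pick the $P_n^j$ under which $\wt\tau$ has the largest risk. This sequence converges to $F$, which proves (i).

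\emph{Step 2: Applying a Gaussian rule to data.} Let $\delta$, $A$ and $J$ be as in Lemma~\ref{l:gauss}(b). Let $(O_i,X_i)$ be i.i.d.\ for each $n$, with $X_i$ distributed as under $P_n\to F$. Suppose that the following hold for $|u|\le A$:
\begin{itemize}
\item $\theta_n(u)=h^{-p}\E[O|X=hu]$ obeys the bounds that define $\Theta$;
\item $\V[O|X=hu]$ converges uniformly to a matrix $f\Sigma'_\star$ on side $\star$;
\item a centered conditional moment of $O$ of order greater than two is bounded.
\end{itemize}
Let $T_n$ be the coefficients from the least squares regression of $h^{-p}O_i$ on $\phi(u_i)$. The matrix $(nh)^{-1}\sum_i\phi(u_i)\phi(u_i)^\top$ tends to $fI$ in probability. On each side, $\theta_n$ is a polynomial of degree $\bar p$, which the regression reproduces exactly, plus a uniformly bounded remainder. Chebyshev's inequality for the remainder and Lyapunov's theorem for the errors show that $T_n-\int\phi\,\theta_n^\top$ converges in law to the noise in $T$ under $\Sigma'_\pm$. Convergence in law is uniform over uniformly bounded and Lipschitz test functions. Hence
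\[
\limsup_{n\to\infty}\E\ell\big(\delta(T_n)-L(\theta_n)\big)
\]
is at most the maximal risk of $\delta$ under $\Sigma'_\pm$. This remains true if $T_n$ is changed by $o_P(1)$. Below, the first coordinate of $O$ has conditional mean $m$. Then $L(\theta_n)=h^{-p}\tau$, and we estimate $\tau$ by $h^p\delta(T_n)$.

\emph{Step 3: An estimator for $\omega$ near a given value.} Fix $\omega_1\in\mc K$, with last component $\Omega_1$. Take $\delta$ from Lemma~\ref{l:gauss}(b) for the experiment that defines $R$ at $\omega_1$. Compute the partition first stage $\wh\mu=(\wh\mu^+,\wh\mu^-)^\top$, and condition on the training sample.

If $\alpha<p$, let $O=Y$. Then $\Sigma'_\star=\V_\star[Y]/f$.

If $\alpha>p$, let $g^\star(x)=\E[\wh\mu^\star(Z)|X=x]$, and let $O=Y-\wh\mu^\star(Z)+g^\star(X)$ on side $\star$. By Lemma~\ref{l:first}, Step~2 applies with $\Sigma'_\star=\sigma_\star^2/f$. To make this feasible, replace $g^\star$ by the least squares polynomial of degree $\lfloor p\rfloor$, fitted to the $\wh\mu^\star(Z_i)$ with $|X_i|\le b=h\log n$. Let $\alpha'=\min(\alpha,\lfloor p\rfloor+1)>p$. By \eqref{eq:smooth} and \eqref{eq:interp}, the uniform error of this fit on $[-b,b]$ is
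\[
O_P\big(b^{\alpha'}\log n+(nb)^{-1/2}\big)=o_P(h^p).
\]
So $T_n$ changes by $o_P(1)$.

If $\alpha=p$, let $D=(\Omega_1+tI_2)^{-1/2}$ for some $t>0$. With independent $e_i\sim N(0,I_2)$, let
\[
O_i=\begin{pmatrix}Y_i\\ D(\wh\mu(Z_i)+\sqrt t\,e_i)\end{pmatrix}.
\]
For $\Omega$ near $\Omega_1$, all eigenvalues of $D\Omega D$ are below one. By Lemma~\ref{l:first}, $\V[a^\top D\wh\mu(Z)|X=0]\le1$ for all unit vectors $a$ and large $n$. Applying \eqref{eq:smooth} to $a^\top D\wh\mu$ shows that the last two coordinates of $\theta_n$ have seminorm at most $C$. So Step~2 applies. The matrix $f\Sigma'_\star$ has diagonal blocks $\V_\star[Y]$ and $D(\Omega+tI_2)D$, and its off-diagonal block is column $\star$ of $D\Omega$. At $\omega_1$, this converges to $f$ times \eqref{eq:Sigma} as $t\to0$, even if $\Omega_1$ is singular. Fix $t$ so small that the maximal risk of $\delta$ changes by at most $\ep$.

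In all three cases, the maximal risk of $\delta$ under $\Sigma'_\pm$ is continuous in $\omega$, and so is $R$ by Lemma~\ref{l:gauss}(c). There is thus an open neighborhood of $\omega_1$ on which the estimator has limiting risk at most $R(F)+3\ep$, along every $P_n\to F$.

\emph{Step 4: Combining the estimators.} Cover $\mc K$ by finitely many such neighborhoods. Take continuous weights $\psi_j\ge0$ that sum to one everywhere, such that on $\mc K$ each $\psi_j$ vanishes outside the $j$th neighborhood. By Lemma~\ref{l:first}, counts and sample covariances of $(Y_i,\wh\mu(Z_i))$ within $h$ of the cutoff give a consistent estimator $\wh\omega$. Use the $j$th estimator with probability $\psi_j(\wh\omega)$. As $\psi_j(\wh\omega)\overset{p}{\to}\psi_j(\omega)$ and $\ell$ is bounded, the limiting risk is again at most $R(F)+3\ep$. This proves (ii).

\emph{Step 5: Unbounded loss.} Let $\ell_H(t)=\ell(\min(|t|,2H))$. Suppose that an estimator has normalized error $e$, and that a pilot estimator has normalized error $e_0$. Project the first estimator onto the interval of normalized radius $H$ around the pilot, and call the new error $e'$. If $|e_0|\le H$, then $|e'|\le\min(|e|,2H)$. Otherwise, $|e'|\le2|e_0|$. Hence
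\begin{equation}\label{eq:clip}
\E\ell(e')\le\E\ell_H(e)+\E\big[\ell(2e_0)\mathbf 1\{|e_0|>H\}\big].
\end{equation}
In the Gaussian experiment, take as the pilot the jump of the polynomials of degree $\bar p$ fitted to the first coordinate on $[-1,0)$ and $[0,1]$. Its error is normal, with bounded mean and fixed variance. By \eqref{eq:clip}, the minimax risk under $\ell_H$ increases to that under $\ell$ as $H\to\infty$, uniformly in $C$. So (i) extends to $\ell$.

In the sample, use the same fit of $Y_i$ on $[-h,0)$ and $[0,h]$. Set the pilot to zero if its normalized design matrix has an eigenvalue below half the smallest $f$ in $\mc K$. By Bernstein's inequality, this event has probability $O(\exp(-c'nh))$ for some $c'>0$, and $\tau$ is bounded along $P_n\to F$. Outside this event, the weights are bounded by a constant times $(nh)^{-1}$. The Marcinkiewicz--Zygmund inequality then shows that $\E|e_0|^q$ is bounded, so $\ell(2e_0)$ is uniformly integrable. As in Step~2, $e_0$ is the sum of a bias bounded in terms of $M$ and $p$, and an asymptotically normal term whose variance is bounded over $\mc K$. For $H$ large, the last term in \eqref{eq:clip} therefore has upper limit at most $\ep$ whenever $\omega(F)\in\mc K$. Projecting the estimator from Step~4 for the loss $\ell_H$ proves (ii) for $\ell$. \qed

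\subsection{Proof of Proposition~\ref{prop}}
For part~(i), the uniformity in Step~5 above allows us to assume that $\ell$ is bounded. Monotonicity in $C$ is clear. Dividing the last two coordinates of $G$ by $C$ moves $C$ into $\Sigma_\pm$, so continuity follows from Lemma~\ref{l:gauss}(c). Ignoring these coordinates gives $R_C\le R_\base$. Priors with $\gamma=0$ give $R_C\ge R_*$, by \eqref{eq:two} and Lemma~\ref{l:gauss}(a). The priors used for $\alpha<p$ in Step~1 above satisfy $[\gamma^j]_p\le C$ for large $C$. Hence $R_C\to R_\base$ as $C\to\infty$.

For $C\to0$, take the rule $\delta$ from Lemma~\ref{l:gauss}(b) for $R_*$. Write $G=(G_0,G_\gamma)$, and let $\wh\gamma$ be the least squares polynomial of degree $\bar p$ fitted to $dG_\gamma$ on $[-\Lambda,\Lambda]$, where $\Lambda\ge A$. Apply $\delta$ to the process
\[
dG_0-\beta_\star^\top(dG_\gamma-\wh\gamma\,du).
\]
This is the observation in the experiment for $R_*$, plus the drift $\beta_\star^\top(\wh\gamma-\gamma)$. The expected supremum of that drift on $[-A,A]$ is $O(C\Lambda^p+\Lambda^{-1/2})$, uniformly in $\theta$. It tends to zero for $\Lambda=C^{-1/(2p)}$. The Lipschitz property of $\delta$ gives $\limsup_{C\to0}R_C\le R_*$.

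For part~(ii), consider the scalar experiment and the map $G\mapsto a^{p+1}G(\cdot/a)$, with $a>0$. It maps $\Theta$ onto itself, multiplies the target by $a^p$, and multiplies both variances by $a^{2p+1}$. The minimax mean squared error is therefore homogeneous of degree $2p/(2p+1)$ in $(\Sigma_+,\Sigma_-)$. It is nondecreasing in each variance, since noise can be added. It is finite by the pilot estimator, and positive by a two-point prior. The two inequalities follow. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Arai, Y., T. Otsu and M. H. Seo (2025). Regression discontinuity design with potentially many covariates. \emph{Econometric Theory}.

Armstrong, T. B. and M. Koles\'ar (2018). Optimal inference in a class of regression models. \emph{Econometrica} 86, 655--683. Covariates are treated in Appendix B of arXiv:1511.06028.

Armstrong, T. B. and M. Koles\'ar (2020). Simple and honest confidence intervals in nonparametric regression. \emph{Quantitative Economics} 11, 1--39.

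Brown, L. D. and M. G. Low (1996). Asymptotic equivalence of nonparametric regression and white noise. \emph{Annals of Statistics} 24, 2384--2398.

Calonico, S., M. D. Cattaneo, M. H. Farrell and R. Titiunik (2019). Regression discontinuity designs using covariates. \emph{Review of Economics and Statistics} 101, 442--451.

Donoho, D. L. (1994). Statistical estimation and optimal recovery. \emph{Annals of Statistics} 22, 238--270.

Donoho, D. L. and M. G. Low (1992). Renormalization exponents and optimal pointwise rates of convergence. \emph{Annals of Statistics} 20, 944--970.

Fr\"olich, M. and M. Huber (2019). Including covariates in the regression discontinuity design. \emph{Journal of Business \& Economic Statistics} 37, 736--748.

Gy\"orfi, L., M. Kohler, A. Krzy\.zak and H. Walk (2002). \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer.

Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. \emph{Econometrica} 66, 315--331.

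Hahn, J., P. Todd and W. van der Klaauw (2001). Identification and estimation of treatment effects with a regression-discontinuity design. \emph{Econometrica} 69, 201--209.

Kreiss, A. and C. Rothe (2023). Inference in regression discontinuity designs with high-dimensional covariates. \emph{Econometrics Journal} 26, 105--123.

Le Cam, L. (1986). \emph{Asymptotic Methods in Statistical Decision Theory}. Springer.

Lin, W. (2013). Agnostic notes on regression adjustments to experimental data: Reexamining Freedman's critique. \emph{Annals of Applied Statistics} 7, 295--318.

Low, M. G. (1992). Renormalization and white noise approximation for nonparametric functional estimation problems. \emph{Annals of Statistics} 20, 545--554.

Ma, J., Y. Sasaki and Z. Yu (2026). Generic covariate adjustment for regression discontinuity designs. arXiv:2609.29249.

Ma, J. and Z. Yu (2024). Empirical likelihood covariate adjustment for regression discontinuity designs. arXiv:2008.09263.

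Noack, C., T. Olma and C. Rothe (2021). Flexible covariate adjustments in regression discontinuity designs. arXiv:2107.07942. Numbering refers to the revised version.

Robins, J. M., A. Rotnitzky and L. P. Zhao (1994). Estimation of regression coefficients when some regressors are not always observed. \emph{Journal of the American Statistical Association} 89, 846--866.

Strasser, H. (1985). \emph{Mathematical Theory of Statistics}. De Gruyter.

Zhang, A., L. D. Brown and T. T. Cai (2019). Semi-supervised inference: General theory and estimation of means. \emph{Annals of Statistics} 47, 2538--2566.

\endgroup
\end{document}
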